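# First-order χ²-bias of the geodesic Langevin algorithm on complete manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bharath, Lewis, Sharma and Tretyakov proved that the geodesic Langevin algorithm with step $h$ has bias $O(h)$ on compact manifolds, for $C^{3,\epsilon}$ potentials and smooth test functions, with unspecified constants. For Gaussian increments we prove that the stationary *density* is within $O(h)$ of the target in $L^2$. This gives first order in total variation and in Wasserstein distance. The manifold may be non-compact: we assume only bounded sectional curvature, a Lipschitz gradient and a Poincaré inequality. The dependence on all parameters is explicit, and the dependence on $h$ and on the dimension is attained by Gaussian targets. We also show that Hölder gradients do not suffice, and that the algorithm is transient for the Riemannian Gaussian on hyperbolic space.

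## 1. Introduction

Let $M$ be a smooth, connected, complete Riemannian manifold of dimension $d$ without boundary, and let $\mu=e^{-\phi}\,\mathrm{vol}$ be a probability measure. The geodesic Langevin algorithm is
$$X_{n+1}=\exp_{X_n}\!\Big(-\tfrac h2\nabla\phi(X_n)+\sqrt h\,\xi_{n+1}\Big),\tag{1}$$
where $\xi_{n+1}$ is a standard Gaussian vector in $T_{X_n}M$. Write $P$ for its transition operator, $T=nh$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mu)$. For a probability measure $\nu$ put
$$\chi(\nu)=\|d\nu/d\mu-1\|=\sup_{\|\psi\|\le1}|\nu(\psi)-\mu(\psi)|.$$
Then $\|\nu-\mu\|_{TV}\le\chi(\nu)$ and $\mathrm{KL}(\nu|\mu)\le\chi(\nu)^2$. Under the Poincaré inequality (A3) below, also $W_2(\nu,\mu)\le2\lambda^{-1/2}\chi(\nu)$ [12].

### Previous results

On manifolds, the best results known to us are the following.

- Bharath et al. [1] treat compact $M$ and $\phi\in C^{3,\epsilon}$. They prove $|\mathbb E\psi(X_n)-\mu(\psi)|\le C(h+e^{-cT})$ for $\psi\in C^{4,\epsilon}$. For $\psi\in C^{2,\epsilon}$ they obtain stationary bias $O(h)$ and time-average mean-square error $O(h^2+1/T)$. They leave open rough test functions, weaker smoothness, non-compact $M$ and explicit constants.
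- Cheng, Zhang and Sra [2] allow non-compact $M$ and obtain $W_1$ error $\tilde O(h^{1/2})$ under curvature bounds, a Lipschitz gradient and dissipativity. Zhan and Sugiyama [3] obtain order $1/2$ in $W_p$ for embedded manifolds.
- For a variant with exact Brownian increments, [4, 5] give KL bias $O(h)$, hence total variation bias $O(h^{1/2})$, on products of spheres and on Hessian manifolds.
- Other integrators reach second order for smooth potentials and smooth test functions [6, 7].

In $\mathbb R^d$, Pedrotti and Whalley [8] proved a $W_2$ bias $O(hL\sqrt{d/\lambda})$ when $\lambda\le\nabla^2\phi\le L$. The first-order total variation results [9, 11] assume at least a Lipschitz Hessian. Under a Lipschitz gradient and a Poincaré inequality, [10] reaches $\chi\le\varepsilon$ in $\tilde O(\varepsilon^{-2})$ steps.

### New results

We assume:

- **(A1)** All sectional curvatures lie in $[-K,K]$.
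- **(A2)** $\phi\in C^{1,1}_{\rm loc}$ and $|\nabla^2\phi|_{\rm op}\le L$ almost everywhere, with $L>0$.
- **(A3)** $\lambda\operatorname{Var}_\mu u\le\|\nabla u\|^2$ for $u\in C_c^\infty(M)$, with $\lambda>0$.

On a compact manifold (A1) and (A3) are automatic. We need no convexity, no injectivity radius bound and no bound on derivatives of the curvature.

Put $\beta=\max\{\lambda,L+Kd\}$. Choose $\theta\in[0,\beta]$ with $\mathrm{Ric}+\nabla^2\phi\ge-\theta$; the choice $\theta=\beta$ always works. Define
$$B=L\sqrt{d(1+\theta/\lambda)}+Kd\sqrt{Ld/\lambda}\ \le\ 3\beta\sqrt{Ld/\lambda}.$$

**Theorem 1.** There are absolute constants $c,C>0$ such that the following holds under (A1)–(A3) whenever
$$0<h\le c\,\lambda/(\beta^2d).\tag{2}$$

(a) The chain has a unique invariant probability measure $\mu_h$, and $\chi(\mu_h)\le CBh$.

(b) For every initial law $\nu$, $\ \chi(\nu P^n)\le CBh+Ce^{-\lambda T/5}\chi(\nu)$.

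(c) For every bounded measurable $\psi$,
$$\mathbb E_\nu\Big(\frac1n\sum_{j<n}\psi(X_j)-\mu(\psi)\Big)^2\le C\Big(B^2h^2+\frac{1+\chi(\nu)}{\lambda T}\Big)\|\psi\|_\infty^2 .$$

This raises the order in total variation and Wasserstein distance on manifolds from $1/2$ to $1$. With $\kappa=\beta/\lambda$, accuracy $\chi\le\varepsilon$ takes
$$O\big((\kappa^2d+\kappa^{3/2}\sqrt d/\varepsilon)\log(2+\chi(\nu)/\varepsilon)\big)$$
steps. To our knowledge (a) is new even in $\mathbb R^d$. For convex $\phi$ on $\mathbb R^d$ it reads $\chi(\mu_h)\le ChL\sqrt d$. This implies the bias bound of [8] up to a constant, though only in the range (2), whereas [8] allows $h$ of order $1/L$.

Starred constants may depend on $M$, $\phi$ and other fixed data, but not on $h,n,x,\psi$.

**Theorem 2.** Let $M$ be compact, $\phi\in C^{1,1}$, and $h\le h_*$.

(a) For every starting point $x$ and every bounded measurable $\psi$,
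$$|\mathbb E_x\psi(X_n)-\mu(\psi)|\le C_*(h+e^{-\lambda_*T})\|\psi\|_\infty .$$
The time average has mean-square error at most $C_*(h^2+1/T)\|\psi\|^2_\infty$.

(b) The first bound in (a) persists if $\exp_x$ is replaced by a fourth-order retraction. By this we mean a map equal to $\exp_x\circ\,\Theta_x$ on a ball of fixed radius, where $\Theta_x(0)=0$ and $D\Theta_x(W)=I+O(|W|^4)$ uniformly in $x$.

(c) If $\phi$ is smooth, there are smooth functions $f_1,f_2,\dots$ such that, for every $p$,
$$\Big\|\frac{d\mu_h}{d\mu}-1-\sum_{k=1}^ph^kf_k\Big\|\le C_{*,p}\,h^{p+1}.$$

By (c), Richardson extrapolation removes the stationary bias to any order for every $\psi\in L^2(\mu)$. For smooth $\psi$ this expansion is stated without proof in [1, §4.4].

**Theorem 3 (sharpness).**

(a) For $\mu=N(0,L^{-1}I_d)$ on $\mathbb R^d$ and $hL\le1$, one may take $B=L\sqrt d$, and $\chi(\mu_h)\ge Bh/6$.

(b) For each $\alpha\in(0,1)$ there is $\phi\in C^{1,\alpha}$ on the circle with $\|\mu_h-\mu\|_{TV}\ge c_*h^{(1+\alpha)/2}$ along a sequence $h\to0$.

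(c) With the $\pm1$ increments allowed in [1], the chain on the circle can have, for arbitrarily small $h$, an invariant law that is singular to $\mu$ and at $W_2$-distance $\sqrt{h/12}$ from it.

(d) On hyperbolic space $\mathbb H^d$, $d\ge2$, let $\phi=\operatorname{dist}(o,\cdot)^2/(2\sigma^2)+\text{const}$. For all $h,\sigma>0$, the chain (1) tends to infinity almost surely. In particular it has no invariant probability measure.

Part (c) explains our restriction to Gaussian increments. The target in (d) satisfies the conditions discussed in [1, §5] for the non-compact case. Those conditions therefore do not suffice for the unmodified algorithm, and the global bound in (A2) cannot simply be dropped.

### Method

We compare $P$ with the exact diffusion step $S$, separately at low and high frequencies, and prove the relative bound $\|(P-S)u\|\le\frac14\|(I-S)u\|$. Low frequencies are handled by an exact identity (Lemma 3), obtained by integrating a Poisson bracket on $TM$. It contains no third derivative of $\phi$ and no derivative of the curvature.

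Several ingredients have precedents: Poisson equations for the bias [13, 8], spectral comparison of random walks with the Laplacian [14], reversal of the geodesic flow [15], comparison of Kac operators with Schrödinger semigroups [16], power bounds from resolvent bounds [17], and expansions of invariant measures [18, 19].

## 2. Preliminaries

In §§2–5 we assume (A1)–(A3) and (2). The symbol $\lesssim$ hides an absolute constant that is independent of $c$ once $c$ is small. Since $\lambda\le\beta$,
$$hLd,\ hKd^2,\ h\lambda\ \le\ h\beta d\le c,\qquad \beta\sqrt{hd}\le\sqrt{c\lambda}.\tag{3}$$
Derivatives of locally Lipschitz functions are taken almost everywhere.

**The diffusion.** Let $\mathcal L=\Delta-\nabla\phi\cdot\nabla$, $S_t=e^{t\mathcal L/2}$ and $S=S_h$. By completeness, $C_c^\infty$ is dense in $H^1(\mu)$ and is a core for $\mathcal L$. The standard cutoff proof [20] applies to $C^{1,1}$ weights. By (A3) and the integrated Bochner formula,
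$$\|\nabla u\|^2\le\lambda^{-1}\|\mathcal Lu\|^2,\qquad\|\nabla^2u\|^2\le(1+\theta/\lambda)\|\mathcal Lu\|^2.\tag{4}$$
Here $\nabla^2u$ carries the Hilbert–Schmidt norm.

**Geodesics.** For $(x,W)\in TM$ write $y=\exp_xW$ and $a=\sqrt K|W|$. Let $\Pi:T_xM\to T_yM$ be parallel transport along $\gamma(s)=\exp_x(sW)$. The involution $(x,W)\mapsto(y,-\Pi W)$ preserves $|W|$ and the Liouville measure $dx\,dW$. Assumption (A2) gives
$$|\Pi^{-1}\nabla\phi(y)-\nabla\phi(x)|\le L|W|,\qquad |r|\le\tfrac L2|W|^2,$$
where $r=\phi(y)-\phi(x)-\nabla\phi(x)\cdot W$. These hold for almost every $(x,W)$ by Fubini, and then everywhere by continuity.

The vertical derivative $\nabla^V$ varies $W$ at fixed $x$. The horizontal derivative $\nabla^H$ varies $x$ and transports $W$ in parallel. Let $J^V,J^H:T_xM\to T_yM$ be the corresponding differentials of $(x,W)\mapsto y$. For $\bullet\in\{V,H\}$,
$$|J^\bullet|_{\rm op}\le e^a,\qquad|J^\bullet-\Pi|_{\rm op}\le a^2e^a,\qquad J^\bullet W=\Pi W.\tag{5}$$
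Indeed, $J^Ve$ and $J^He$ are the values at time $1$ of the Jacobi fields with initial data $(0,e)$ and $(e,0)$. These satisfy $|J''|\le a^2|J|$, so $|J|\le e^a|e|$ on $[0,1]$. Integrating twice gives the second bound. For $e=W$ the fields are $s\gamma'(s)$ and $\gamma'(s)$.

For a vector field $Y$, put $\tilde Y(x,W)=\Pi^{-1}Y(y)$. For unit vectors $e$,
$$|\nabla_e^\bullet\tilde Y-\Pi^{-1}\nabla_{J^\bullet e}Y|\lesssim K|W|e^a|Y(y)|.\tag{6}$$
To see this, let $E$ be a unit field that is parallel along each geodesic of the variation and along the curve of initial points. Its covariant derivative in the variation parameter vanishes at $s=0$ and has $s$-derivative $\mathrm{Rm}(\gamma',J)E$. By polarization $|\mathrm{Rm}|_{\rm op}\lesssim K$. Differentiating $Y\cdot E$ at $s=1$ gives (6).

**Gaussian steps.** Fix $x$ and $t\in(0,h]$. Let $\mathbb E_0$ denote expectation for $W\sim N(0,tI)$, and let $\mathbb E$ denote expectation for
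$$W=\sqrt t\,\xi-\tfrac t2\nabla\phi(x).$$
The second law has density $\exp(-\frac12\nabla\phi\cdot W-\frac t8|\nabla\phi|^2)$ with respect to the first. Put $P_tu(x)=\mathbb Eu(y)$ and $Q_tu(x)=\mathbb E_0u(y)$, so that $P=P_h$. By the involution, the Markov operator $Q_t$ is symmetric with respect to $\mathrm{vol}$. For functions $\Psi$ on $TM$ and $F$ on $M$,
$$e^{-\phi(x)/2}\,\mathbb E[\Psi F(y)]=e^{-t|\nabla\phi(x)|^2/8}\,\mathbb E_0\big[\Psi e^{r/2}\,(e^{-\phi/2}F)(y)\big].\tag{7}$$
The Gaussian moment bounds in §§2–4 all follow from $\mathbb Ee^{|\xi|^2/(4d)}\le\sqrt2$.

**Lemma 1.** Let $\Xi=\big(1+|W|/\sqrt{td}+\sqrt t\,|\nabla\phi(x)|\big)e^a$. Then
$$\big\|\mathbb E[\Xi^3|F(y)|]\big\|\lesssim\|F\|.$$
In particular $P_t$ is bounded on $L^2(\mu)$.

*Proof.* Put $p=t|\nabla\phi(x)|^2$. By (3), both $L|W|^2$ and $a^2$ are at most $c|W|^2/(td)$. Hence $\mathbb E_0[\Xi^6e^r]\lesssim(1+p)^3$. By (7) and Cauchy–Schwarz,
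$$e^{-\phi}\big(\mathbb E[\Xi^3|F(y)|]\big)^2\lesssim e^{-p/4}(1+p)^3\,Q_t(e^{-\phi}F^2)\lesssim Q_t(e^{-\phi}F^2).$$
Integrate against $\mathrm{vol}$, which $Q_t$ preserves. ∎

We use this lemma together with the inequalities
$$e^a\le\Xi,\qquad a^2e^a\le Kdt\,\Xi^2,\qquad|\xi|\le\sqrt d\,\Xi,\qquad|\nabla\phi(x)|\le\Xi/\sqrt t.$$

**Lemma 2.** $\|\nabla\phi\|^2\le Ld$ and $\mu(e^{|\nabla\phi|^2/(4Ld)})\le\sqrt2$.

*Proof.* Suppose $m_k=\mu(|\nabla\phi|^{2k})$ is finite. For a compactly supported Lipschitz cutoff $0\le\eta\le1$, integration by parts gives
$$I:=\mu(\eta^2|\nabla\phi|^{2k+2})=\mu\big(\operatorname{div}(\eta^2|\nabla\phi|^{2k}\nabla\phi)\big)\le L(d+2k)m_k+2\|\nabla\eta\|_\infty\sqrt{Im_k}.$$
Letting $\eta\uparrow1$ with $\|\nabla\eta\|_\infty\to0$ yields $m_{k+1}\le L(d+2k)m_k$. By induction, each moment of $|\nabla\phi|^2/L$ is at most the corresponding moment of $|\xi|^2$. ∎

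## 3. Low frequencies

For $u\in C_c^\infty(M)$ define
$$U(x,W)=u(y),\qquad D=\nabla^VU-\nabla^HU,\qquad\Phi=\nabla^2\phi(x),$$
$$Z_t=\mathbb E\nabla^VU,\qquad b_t=\sqrt t\,\mathbb E[\nabla^VU\cdot\Phi\xi]+\nabla\phi\cdot\mathbb ED.$$
We have $\nabla^\bullet U=(J^\bullet)^{\top}\nabla u(y)$. So (5) gives $D\cdot W=0$ and $|D|\le2Kdt\,\Xi^2|\nabla u(y)|$. Lemma 1 then yields
$$\|Z_t\|\lesssim\|\nabla u\|,\qquad\|\mathbb ED\|\lesssim Kdt\|\nabla u\|,\qquad\|b_t\|\lesssim\sqrt t\,(L\sqrt d+Kd)\|\nabla u\|.\tag{8}$$

**Lemma 3.** For $w\in H^1(\mu)$ and $t\le h$,
$$\langle w,P_tu-u\rangle=\int_0^t\Big(-\tfrac12\langle\nabla w,Z_s\rangle+\tfrac14\langle w,b_s\rangle\Big)ds.$$

*Proof.* By (8) and density, we may take $w\in C_c^\infty$. For compactly supported Lipschitz $F$ on $TM$,
$$\int_{TM}\big(\nabla^VU\cdot\nabla^HF-\nabla^HU\cdot\nabla^VF\big)\,dx\,dW=0.$$
This holds because the integrand is the derivative of $F$ along the Hamiltonian vector field of $U$, which preserves the Liouville measure.

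Apply it to $F=w\Gamma$, where
$$\Gamma=(2\pi t)^{-d/2}e^{-\phi(x)-|\xi|^2/2},\qquad\xi=W/\sqrt t+\tfrac{\sqrt t}2\nabla\phi(x).$$
A cutoff in $|W|$ justifies this choice: $\Gamma$ has Gaussian decay, and the first derivatives of $U$ grow at most exponentially by (5). Since $\nabla^V\log\Gamma=-\xi/\sqrt t$ and $\nabla^H\log\Gamma=-\nabla\phi-\frac{\sqrt t}2\Phi\xi$, we obtain
$$\big\langle w,\ t^{-1/2}\mathbb E[\nabla^HU\cdot\xi]-Z_t\cdot\nabla\phi\big\rangle=-\langle\nabla w,Z_t\rangle+\tfrac{\sqrt t}2\big\langle w,\mathbb E[\nabla^VU\cdot\Phi\xi]\big\rangle.$$
On the other hand, differentiation under the expectation gives
$$2\partial_tP_tu=t^{-1/2}\mathbb E[\nabla^HU\cdot\xi]-Z_t\cdot\nabla\phi+t^{-1/2}\mathbb E[D\cdot\xi].$$
The relation $D\cdot W=0$ says that $t^{-1/2}D\cdot\xi=\frac12D\cdot\nabla\phi$. Combine these identities and integrate in $t$. ∎

**Lemma 4.**

(i) $\|(P-S)u\|\lesssim h^{3/2}\beta\sqrt d\,\|\nabla u\|$ for $u\in H^1(\mu)$.

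(ii) $|\mu(Pu-u)|\lesssim h^2B\|\mathcal Lu\|$ for $u$ in the domain of $\mathcal L$.

*Proof.* By density, take $u\in C_c^\infty$.

(i) The law of $\xi$ is invariant under parallel transport, so $\nabla P_tu=\mathbb E\nabla^HU-\frac t2\Phi Z_t$. Hence
$$N_t:=Z_t-\nabla P_tu=\mathbb ED+\tfrac t2\Phi Z_t,\qquad\|N_t\|\lesssim t\beta\|\nabla u\|.$$
The error $\delta_t=P_tu-S_tu$ is bounded in $H^1(\mu)$ and vanishes at $t=0$. By Lemma 3, its time derivative is bounded in the dual of $H^1(\mu)$ and satisfies
$$\langle w,\partial_t\delta_t\rangle=-\tfrac12\langle\nabla w,\nabla\delta_t+N_t\rangle+\tfrac14\langle w,b_t\rangle.$$
We may therefore take $w=\delta_t$, which gives $\frac d{dt}\|\delta_t\|^2\le\frac14\|N_t\|^2+\frac12\|\delta_t\|\|b_t\|$. Consequently
$$\sup_{t\le h}\|\delta_t\|\lesssim\Big(\int_0^h\|N_t\|^2dt\Big)^{1/2}+\int_0^h\|b_t\|\,dt\lesssim h^{3/2}\beta\sqrt d\,\|\nabla u\|.$$

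(ii) Lemma 3 with $w=1$ gives $\mu(Pu-u)=\frac14\int_0^h\mu(b_t)\,dt$. Put $\tilde Y=\Pi^{-1}\nabla u(y)$. By (5),
$$\sqrt t\,|(\nabla^VU-\tilde Y)\cdot\Phi\xi|\le tL\sqrt d\cdot Kd\sqrt t\;\Xi^3|\nabla u(y)|.$$
Gaussian integration by parts in an orthonormal basis $(e_i)$ gives
$$\sqrt t\,\mathbb E[\tilde Y\cdot\Phi\xi]=t\sum_i\mathbb E[\nabla^V_{e_i}\tilde Y\cdot\Phi e_i].$$
By (5), (6) and $|\Phi|_{HS}\le L\sqrt d$, its absolute value is
$$\lesssim t\,\mathbb E\big[L\sqrt d\,e^a|\nabla^2u(y)|+Ld\,K|W|e^a|\nabla u(y)|\big].$$
Now use $|W|e^a\le\sqrt{td}\,\Xi$ and Lemma 1. For the term $\nabla\phi\cdot\mathbb ED$, use Cauchy–Schwarz, Lemma 2 and (8). The result is
$$|\mu(b_t)|\lesssim tL\sqrt d\,\big(\|\nabla^2u\|+Kd\sqrt t\,\|\nabla u\|\big)+tKd\sqrt{Ld}\,\|\nabla u\|.$$
Since $Kd\sqrt t\le\sqrt\lambda$ by (3), the bounds (4) give $|\mu(b_t)|\lesssim tB\|\mathcal Lu\|$. ∎

## 4. High frequencies

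**Lemma 5.** The operator $e^{-\phi/2}(P-S)e^{\phi/2}$ has norm $\lesssim h\beta d$ on $L^2(\mathrm{vol})$ and on $L^\infty(\mathrm{vol})$. In particular $\|(P-S)u\|\lesssim h\beta d\,\|u\|$.

*Proof.* Put $q=|\nabla\phi|^2/8$. We compare, in order, the four operators
$$e^{-\phi/2}Pe^{\phi/2},\qquad e^{-hq}Q_h,\qquad e^{-hq}e^{h\Delta/2},\qquad e^{-\phi/2}Se^{\phi/2}.$$

*First and second.* By (7), their difference applied to $g$ is bounded pointwise by
$$\big(\mathbb E_0(e^{r/2}-1)^2\big)^{1/2}(Q_hg^2)^{1/2}\lesssim hLd\,(Q_hg^2)^{1/2}.$$
This gives both norm bounds.

*Second and third.* We show that the kernels of $Q_h$ and $e^{h\Delta/2}$ at any point $x$ differ by $\lesssim hKd^2$ in total variation. Both kernels are symmetric, so the Schur test then gives the $L^2$ bound. We may assume $K>0$; otherwise let $K\downarrow0$.

On the ball $\rho:=|W|<K^{-1/2}$, the map $\exp_x$ is a local diffeomorphism. Give this ball the pulled-back metric, with Laplacian $\tilde\Delta$ and volume $j(W)\,dW$. Comparison with constant curvature $\pm K$ gives
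$$|\rho\,\partial_\rho\log j|\le Kd\rho^2/2,\qquad|\log j|\le Kd\rho^2/4.$$
Let $\gamma_t$ be the density of $N(0,tI)$. Fix a smooth $0\le\eta\le1$ with $\eta=1$ on $[0,\frac14]$ and $\eta=0$ on $[\frac12,\infty)$, and put $k_t=\eta(K\rho^2)\gamma_t$.

On radial functions, $\tilde\Delta=\Delta_{\mathbb R^d}+(\partial_\rho\log j)\partial_\rho$. The cutoff has gradient $\lesssim K\rho$ and Euclidean Laplacian $\lesssim Kd$ in absolute value. Hence
$$|(\partial_t-\tfrac12\tilde\Delta)k_t|\lesssim Kd\,(1+\rho^2/t)\,\gamma_t.$$
Since $Kd^2t\le c$, the integral of the right side against $j\,dW$ is $\lesssim Kd^2$.

For $g\in C_c^\infty(M)$, differentiate $t\mapsto\int k_t\,(e^{(h-t)\Delta/2}g)(\exp_xW)\,j\,dW$, integrate by parts, and integrate over $(0,h)$. This gives
$$\big|\mathbb E_0[\eta(K\rho^2)\,j\,g(y)]-e^{h\Delta/2}g(x)\big|\lesssim hKd^2\|g\|_\infty.$$
Finally,
$$\mathbb E_0|\eta(K\rho^2)j-1|\le\mathbb E_0\big[e^{Kd\rho^2/4}-1+4K\rho^2\big]\lesssim hKd^2,$$
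which proves the total variation bound.

*Third and fourth.* We have $e^{-\phi/2}\frac12\mathcal L\,e^{\phi/2}=\frac12\Delta-q+\frac14\Delta\phi$. Let $\omega$ be Brownian motion on $M$ started at $x$. By the Feynman–Kac formula, the fourth operator sends $g$ to $\mathbf E[\Omega\,g(\omega_h)]$, where
$$\Omega=\exp\int_0^h\big(\tfrac14\Delta\phi-q\big)(\omega_s)\,ds.$$
Now $|\Delta\phi|\le Ld$, the function $\sqrt q$ is $L$-Lipschitz, and $z\mapsto e^{-z^2}$ is $1$-Lipschitz. The triangle inequality in $L^2(0,h)$ therefore gives
$$|\Omega-e^{-hq(x)}|\lesssim hLd+L\Big(\int_0^h\operatorname{dist}(x,\omega_s)^2ds\Big)^{1/2}.$$
Laplacian comparison gives $\frac12\Delta\operatorname{dist}(x,\cdot)^2\le2d+Kd\operatorname{dist}(x,\cdot)^2$. By the radial Itô formula [21], $\mathbf E\operatorname{dist}(x,\omega_s)^2\lesssim sd$ for $s\le h$. By Cauchy–Schwarz, the difference of the two operators applied to $g$ is $\lesssim hLd\,(e^{h\Delta/2}g^2)^{1/2}$ pointwise. ∎

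Let $P^*$ be the adjoint of $P$ in $L^2(\mu)$. Then $m=P^*1\in L^2(\mu)$ is the density of $\mu P$ with respect to $\mu$.

**Lemma 6.** $m\in H^1(\mu)$ and $\|\nabla m\|\lesssim\sqrt h\,B$.

*Proof.* Take $t=h$ and put $G=\Pi^{-1}\nabla\phi(y)$. Applying the involution to $\langle g,Pu\rangle$ gives
$$P^*g(x)=\mathbb E_0[e^Ag(y)],\qquad A=\phi(x)-\phi(y)+\tfrac12G\cdot W-\tfrac h8|G|^2.\tag{9}$$
Write $A=-\frac12\nabla\phi\cdot W-\frac h8|\nabla\phi|^2+A_1$, with $\nabla\phi$ evaluated at $x$. Then
$$A_1=-r+\tfrac12(G-\nabla\phi)\cdot W-\tfrac h8(|G|^2-|\nabla\phi|^2)\le L|W|^2+\tfrac14hL|W||\nabla\phi|.$$
Next,
$$\nabla^HA=\nabla\phi(x)-(J^H)^\top\nabla\phi(y)+\tfrac12(\nabla^HG)^\top W-\tfrac h4(J^H)^\top\nabla^2\phi(y)\nabla\phi(y).$$
By (5) and (6),
$$|\nabla^HA|\lesssim e^a\big(L|W|+(K|W|^2+hL)|G|\big).$$
These bounds justify differentiating (9) with $g=1$, locally uniformly in $x$. So $m$ is locally Lipschitz and
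$$\nabla m=\mathbb E_0[e^A\nabla^HA]=\mathbb E[e^{A_1}\nabla^HA].$$

Put $\zeta=1+|\xi|/\sqrt d+|\nabla\phi(x)|/\sqrt{Ld}$. Lemma 2 gives $\mu(\mathbb Ee^{\zeta^2/12})\le3$. By (3),
$$|W|\le\sqrt{hd}\,\zeta,\qquad|G|\le2\sqrt{Ld}\,\zeta,\qquad a\le\zeta,\qquad A_1\le2c\zeta^2.$$
For small $c$, Jensen's inequality now gives
$$\|\nabla m\|\lesssim L\sqrt{hd}+h(Kd+L)\sqrt{Ld}.$$
This is $\lesssim\sqrt h\,B$, because $hL\le1$ and $h\lambda\le1$. ∎

## 5. Proof of Theorem 1

**Step 1: the relative bound.** Split $u=u_1+u_2$, where $u_1$ is the spectral projection of $u$ onto $\{-\mathcal L\le1/h\}$. Then $h\|\mathcal Lu_1\|$ and $\|u_2\|$ are both at most $4\|(I-S)u\|$. By Lemmas 4(i) and 5, together with (3) and (4),
$$\|(P-S)u\|\lesssim\big(\beta\sqrt{hd/\lambda}+h\beta d\big)\|(I-S)u\|\lesssim\sqrt c\,\|(I-S)u\|.$$
Fix $c$ so small that $\|(P-S)u\|\le\frac14\|(I-S)u\|$.

Let $L^2_0$ be the mean-zero subspace of $L^2(\mu)$. Both $P^*$ and $S$ preserve it. On $L_0^2$, the operator $S$ is self-adjoint with spectrum in $[0,s]$, where $s=e^{-\lambda h/2}$. Taking adjoints in the relative bound gives, on $L_0^2$,
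$$P^*=S+(I-S)R,\qquad\|R\|\le\tfrac14.\tag{10}$$

**Step 2: mixing.** Put $s_1=(1+s)/2$. Since $\lambda h\le1$, we have $s_1\le e^{-\lambda h/5}$. For complex $|z|\ge s_1$ and $\sigma\in[0,s]$, we have $1-\sigma\le2|z-\sigma|$. So in the factorization
$$z-P^*=(z-S)\big(I-(z-S)^{-1}(I-S)R\big)$$
the second factor has an inverse of norm at most $2$. Thus $\|(z-P^*)^{-1}\|\le2/\operatorname{dist}(z,[0,s])$ on $L_0^2$.

Take $z=\varrho e^{i\vartheta}$, with $|\vartheta|\le\pi$ and $\varrho=s_1(1+\frac1{n+1})$. Then $\operatorname{dist}(z,[0,s])\gtrsim\frac1{n+1}+|\vartheta|$ and $\varrho^{n+2}\lesssim s_1^n$. Cauchy's formula
$$(n+1)P^{*n}=\frac1{2\pi i}\oint_{|z|=\varrho}z^{n+1}(z-P^*)^{-2}\,dz$$
therefore gives
$$\|P^{*n}g\|\lesssim e^{-\lambda nh/5}\|g\|\qquad(g\in L_0^2).\tag{11}$$

**Step 3: the invariant measure.** By (10), $I-P^*=(I-S)(I-R)$ on $L^2_0$. Hence
$$f=1+(I-R)^{-1}(I-S)^{-1}(m-1)$$
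satisfies $P^*f=f$ and $\mu(f)=1$. By (11), $P^{*n}1\to f$, so $f\ge0$. Put $\mu_h=f\mu$.

Each $P(x,\cdot)$ is equivalent to $\mathrm{vol}$. Indeed, $\exp_x$ is smooth and onto, and its critical points form a null set because they are isolated on each ray. If there were two invariant probability measures, the positive and negative parts of their difference would be invariant and mutually singular. Both would also be equivalent to $\mathrm{vol}$, a contradiction. So $\mu_h$ is unique.

**Step 4: the bias.** By duality, Lemma 4(ii) says $\|\mathcal L^{-1}(m-1)\|\lesssim h^2B$. For $z>0$ we have $(1-e^{-z})^{-1}\le1+1/z\le2/z+\sqrt z$. The spectral theorem and Lemma 6 give
$$\|f-1\|\lesssim\|(I-S)^{-1}(m-1)\|\lesssim h^{-1}\|\mathcal L^{-1}(m-1)\|+\sqrt h\,\|\nabla m\|\lesssim Bh.$$
This proves (a). Applying (11) to $g=d\nu/d\mu-f$ proves (b).

**Step 5: time averages.** By (2), $Bh\lesssim1$, so $\|f\|\lesssim1$. Put $\bar\psi=\psi-\mu_h(\psi)$. For every $g\in L^2(\mu)$,
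$$\langle g,P^k\bar\psi\rangle=\langle P^{*k}(g-\mu(g)f),\bar\psi\rangle.$$
So (11) gives
$$\|P^k\bar\psi\|\lesssim e^{-\lambda kh/5}\|\psi\|_\infty.\tag{12}$$
By (b), the density $g_j$ of $X_j$ satisfies $\|g_j\|\lesssim1+\chi(\nu)$. Therefore
$$|\mathbb E_\nu\bar\psi(X_j)\bar\psi(X_{j+k})|=|\langle g_j\bar\psi,P^k\bar\psi\rangle|\lesssim(1+\chi(\nu))\,e^{-\lambda kh/5}\|\psi\|_\infty^2.$$
Sum over $j$ and $k$, divide by $n^2$, and add the squared bias from (a). This proves (c). ∎

## 6. Proof of Theorem 2

**(a)** Since $\phi$ is bounded, Lemma 5 gives $\|P-S\|_{L^\infty\to L^\infty}\le C_1h$, with $C_1$ independent of $h$. Put $\ell=\lfloor1/(2C_1h)\rfloor$. Both operators are contractions on $L^\infty$, so $\|P^\ell-S^\ell\|_{L^\infty\to L^\infty}\le\frac12$.

For small $h$, the time $\ell h$ lies in $[1/(4C_1),1/(2C_1)]$. By the Feynman–Kac formula and boundedness of the heat kernel, $\|S^\ell\|_{L^2\to L^\infty}\le C_*$. With (12), this gives
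$$\|P^{n+\ell}\bar\psi\|_{L^\infty}\le\tfrac12\|P^n\bar\psi\|_{L^\infty}+C_*e^{-\lambda nh/5}\|\psi\|_\infty.$$
Iterate this inequality. Since $P(x,\cdot)\ll\mathrm{vol}$, one further application of $P$ turns the essential supremum into a supremum. Thus
$$\sup_x|P^n\bar\psi(x)|\le C_*e^{-\lambda_*nh}\|\psi\|_\infty.\tag{13}$$
Together with Theorem 1(a), this gives the first bound. The mean-square bound follows as in Step 5, with (13) bounding the correlations.

**(b)** Let $\hat P$ be the kernel that uses the retraction, and let $\gamma$ be the density of $W=\sqrt h\,\xi-\frac h2\nabla\phi(x)$. The ball $\{|W|\le h^{1/3}\}$ has probability $1-O(h^2)$. For small $h$, the map $\Theta_x$ is injective on it, and there
$$\log\frac{\gamma(\Theta_xW)\det D\Theta_x(W)}{\gamma(W)}=O\big(|W|^6/h+|W|^4\big).$$
The right side is bounded on the ball and has mean $O(h^2)$. A change of variables gives $\sup_x\|\hat P(x,\cdot)-P(x,\cdot)\|_{TV}\le C_*h^2$. Now write
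$$(\hat P^n-P^n)\psi=\sum_{k<n}\hat P^{n-1-k}(\hat P-P)P^k\bar\psi.$$
By (13), this is bounded by $C_*h\|\psi\|_\infty$, uniformly in $n$ and $x$.

**(c)** For smooth $g$, put $W=\varepsilon\xi$ and $h=\varepsilon^2$ in (9). Each $\varepsilon$-derivative of the integrand is bounded by a polynomial in $|\xi|$ times $e^{C_*|\xi|}$, uniformly in $x$ and $|\varepsilon|\le1$. The expectation is even in $\varepsilon$. Taylor's formula gives, for each $k$,
$$P^*g=g+\sum_{j=1}^kh^j\mathcal A_jg+O(h^{k+1})$$
uniformly on $M$, where the $\mathcal A_j$ are differential operators with smooth coefficients.

Since $\mu(P^*g)=\mu(g)$, each $\mathcal A_jg$ has mean zero. Since $Pu=u+\frac h2\mathcal Lu+O(h^2)$ for smooth $u$, duality gives $\mathcal A_1=\mathcal L/2$. Put $f_0=1$. We can therefore solve recursively for smooth mean-zero $f_k$ in
$$\tfrac12\mathcal Lf_k=-\sum_{j=2}^{k+1}\mathcal A_jf_{k+1-j}.$$
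Then $F=\sum_{k\le p}h^kf_k$ satisfies $(I-P^*)(F-f)=O(h^{p+2})$. By (10), $(I-P^*)^{-1}$ has norm $\lesssim1/(\lambda h)$ on $L_0^2$. Hence $\|F-f\|=O(h^{p+1})$. ∎

## 7. Proof of Theorem 3

**(a)** Take $K=\theta=0$ and $\lambda=L$. The invariant law is $N(0,(1+\tau)L^{-1}I_d)$, where $1+\tau=(1-hL/4)^{-1}$. Therefore
$$\chi(\mu_h)^2=(1-\tau^2)^{-d/2}-1\ge d\tau^2/2\ge dh^2L^2/32.$$

**(b)** On $\mathbb R/2\pi\mathbb Z$ define $\phi$ by the Weierstrass series
$$e^{-\phi(x)}=\frac1{2\pi}\Big(1+\frac12\sum_{j\ge1}2^{-j(1+\alpha)}\cos(2^jx)\Big).$$
Then $\phi\in C^{1,\alpha}$. The chain is Feller on a compact space, so it has an invariant law $\mu_h$.

Take $k=2^j$, $h=2/k^2$ and $\psi(x)=e^{ikx}$. Then $P\psi=e^{-1}e^{-ikh\phi'/2}\psi$. Integration by parts gives $\mu(\phi'\psi)=ik\,\mu(\psi)$, so
$$\mu(P\psi)=e^{-1}(1+hk^2/2)\,\mu(\psi)+O(h^2k^2)=2e^{-1}\mu(\psi)+O(h).$$
Since $\mu(\psi)=k^{-1-\alpha}/4$, we get $\|\mu P-\mu\|_{TV}\ge c_*h^{(1+\alpha)/2}$ for large $j$. Finally, $\|\mu P-\mu\|_{TV}\le2\|\mu_h-\mu\|_{TV}$.

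**(c)** Take $\phi$ constant and $\sqrt h=2\pi/k$. The uniform law on $k$ equally spaced points is invariant and has the stated properties.

**(d)** Put $\tau=h/(2\sigma^2)$. Consider one step from a point at distance $\rho$ from $o$ to a point at distance $\rho'$. The step is $W=-\tau\rho\nabla\rho+\sqrt h\,\xi$. Let $\ell=|W|$, and let $\vartheta$ be the angle between $W$ and $-\nabla\rho$. Then $\sin\vartheta=\sqrt h|\xi^\perp|/\ell$, where $\xi^\perp$ is the non-radial part of $\xi$. The hyperbolic law of cosines gives
$$e^{\rho'}\ge\cosh\rho\cosh\ell-\sinh\rho\sinh\ell\cos\vartheta\ge\cosh\rho\cosh\ell\,(1-|\cos\vartheta|)\ge\frac{e^{\rho+\ell}\,h|\xi^\perp|^2}{8\ell^2}.$$
With probability at least $1-C_*/\rho$, we have $|\xi^\perp|\ge1/\rho$ and $\sqrt h|\xi|\le\tau\rho/2$. On this event $\tau\rho/2\le\ell\le3\tau\rho/2$, so for large $\rho$,
$$\rho'\ge\rho+\tau\rho/2-4\log\rho-C_*\ge(1+\tau/4)\rho.$$
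Start from $\rho\ge\rho_0$. The probability that this growth ever fails is at most $\sum_{k\ge0}C_*\rho_0^{-1}(1+\tau/4)^{-k}$, which is at most $\frac12$ for large $\rho_0$.

From the ball of radius $\rho_0$, the probability of leaving it in one step is bounded below. Hence $\inf_x\mathbb P_x(X_n\to\infty)>0$. By the Markov property and Lévy's zero–one law, $X_n\to\infty$ almost surely. ∎
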